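\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\HH}{\mathcal H^{n-1}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Vertical Serrin problems for convex integrands]{Vertical Serrin problems for convex integrands\\ on arbitrary bounded open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pozuelo and Verzellesi proved that balls are the only bounded $C^1$ domains on which a quasilinear torsion problem has a solution with vertical boundary behavior, provided that the operator satisfies an integrability condition. We show that this condition follows from the existence of a solution, and that rigidity holds on every bounded open set as soon as the gradient blows up at the boundary. This is a special case of a classification for general convex integrands, which requires neither smoothness, ellipticity nor symmetry, and which also gives Serrin's theorem for crystalline norms. For isotropic operators we further treat sets of finite perimeter and arbitrary continuous source terms.
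\end{abstract}
\maketitle

\section{Introduction and main results}

Serrin's theorem \cite{Serrin} states that, if $\mathcal L$ is the Laplacian or the mean curvature operator and $a\in(0,\infty)$, then the only smooth bounded domains $\Om\subseteq\rr^n$ on which
\begin{equation}\label{eq_serrin}
-\mathcal Lu=1\text{ in }\Om,\qquad u=0\text{ on }\partial\Om,\qquad |\nabla u|=a\text{ on }\partial\Om
\end{equation}
can be solved are balls. Weinberger's proof \cite{Weinberger}, based on a $P$-function, was extended in \cite{GL,FGK,FK} to possibly degenerate operators
\begin{equation}\label{eq_operator}
\mathcal Lu=\divv\left(B(|\nabla u|)\frac{\nabla u}{|\nabla u|}\right).
\end{equation}
Our only standing assumption on $B$ will be that
\begin{equation}\label{A1}\tag{A1}
B:[0,\infty)\to[0,\infty)\text{ is continuous and strictly increasing, and }B(0)=0.
\end{equation}
No regularity of $\partial\Om$ is needed if the boundary data are attained uniformly \cite{GL,Vogel}. Building on work of Brock \cite{Brock00,Brock16}, Cao, Wei and Zhan \cite{CWZ} proved this under \eqref{A1} and for general source terms. For the Laplacian, Figalli and Zhang \cite{FZ1} treated a distributional form of \eqref{eq_serrin} on sets of finite perimeter obeying a density bound. When the Euclidean norm is replaced by a smooth uniformly convex one, balls are replaced by Wulff shapes: see \cite{CS,WX}, and \cite{FZ2} for rough domains.

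In all these works the slope $a$ is finite. The vertical case $a=\infty$ was studied by Pozuelo and Verzellesi \cite{PV}. Set
\[
\lambda\coloneqq B(\infty)=\lim_{t\to\infty}B(t),\qquad \Phi(t)\coloneqq tB(t)-\int_0^tB(s)\,ds=\int_0^ts\,dB(s).
\]
They assume that $B\in C^2(0,\infty)$ with $\dot B>0$, that $\Om$ is a bounded $C^1$ domain, that $u\in C^1(\Om)\cap C^0(\overline\Om)$, and that $\nabla u/\sqrt{1+|\nabla u|^2}$ tends to the interior unit normal at every boundary point. They show that this forces $|\Om|=\lambda\HH(\partial\Om)$, and that some ball carries a solution if and only if
\begin{equation}\label{A2}\tag{A2}
\Phi(\infty)=\int_0^\infty s\,dB(s)<\infty.
\end{equation}
Their main theorem says that, \emph{if} \eqref{A2} holds, then $\Om$ is a ball of radius $n\lambda$. Whether other domains can occur when \eqref{A2} fails is not decided in \cite{PV}.

We prove that they cannot. We also remove the regularity of $\partial\Om$, the differentiability of $B$, the condition on the direction of $\nabla u$, and the rotational invariance of the operator. Throughout, $n\geq2$ and $\Om\subseteq\rr^n$ is a nonempty bounded open set. We write $d=\dist(\cdot,\partial\Om)$. We say that a measurable function $h$ \emph{tends to $\ell\in[0,\infty]$ at $\partial\Om$} if each neighborhood of $\ell$ contains $h(x)$ for a.e.\ $x\in\Om$ with $d(x)$ small enough. We consider any integrand such that
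\begin{equation}\label{F}\tag{F}
F:\rr^n\to[0,\infty)\text{ is convex},\qquad F(p)>0\text{ for }p\neq0,\qquad F(p)=o(|p|)\text{ as }p\to0,
\end{equation}
and we denote by $\partial F$ its subdifferential and by $F^*$ its Legendre transform. The operator \eqref{eq_operator} corresponds to $F(p)=\int_0^{|p|}B$. The Dirichlet problem for $F$ reads
\begin{equation}\label{D}\tag{D}
-\divv X=1\ \text{ and }\ X\in\partial F(\nabla u)\ \text{ in }\Om,\qquad u=0\text{ on }\partial\Om.
\end{equation}

\begin{definition}\label{def_solution}
A solution to \eqref{D} is a pair $u\in W^{1,1}_{\rm loc}(\Om)\cap C^0(\overline\Om)$, $X\in L^\infty_{\rm loc}(\Om,\rr^n)$ such that $u=0$ on $\partial\Om$, $X\in\partial F(\nabla u)$ a.e., and
\begin{equation}\label{eq_weak}
\int_\Om\ip{X}{\nabla\varphi}\,dx=\int_\Om\varphi\,dx\qquad\text{for every }\varphi\in C^\infty_c(\Om).
\end{equation}
\end{definition}

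For \eqref{eq_operator} one has $F^*(X)=\Phi(|\nabla u|)$. Given $c\in(0,\infty]$, we therefore overdetermine \eqref{D} by
\begin{equation}\label{P}\tag{P}
F^*(X)\leq c\ \text{ a.e.\ in }\Om,\qquad F^*(X)\to c\ \text{ at }\partial\Om.
\end{equation}
The vertical regime is the one in which $c$ is the supremum of $F^*$ on the range of $\partial F$, so that the inequality in \eqref{P} is automatic. For \eqref{eq_operator} this means $c=\Phi(\infty)$, and \eqref{P} just says that $|\nabla u|\to\infty$ at $\partial\Om$. Our first result excludes the value $c=\infty$ on every domain, and hence shows that \eqref{A2} is necessary.

\begin{theorem}\label{thm_finite}
Assume \eqref{F}. Let $(u,X)$ be a solution to \eqref{D}, or more generally a solution with $u>0$ in $\Om$ to the same problem with a right hand side in $L^\infty(\Om)$. Then $F^*(X)$ does not tend to $\infty$ at $\partial\Om$.
\end{theorem}

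For $c\in(0,\infty)$, the set $K\coloneqq\{F^*\leq c\}$ is convex and compact, and $0\in\inter K$. We call $(\Om,u)$ a \emph{Wulff configuration} if $F^*=c$ on $\partial K$ and there are finitely many points $y_1,\dots,y_m$ such that $\Om$ is the disjoint union of the sets $y_i-n\inter K$, and
\begin{equation}\label{eq_model}
u(x)=nc-nF^*\left(\frac{y_i-x}{n}\right)\qquad\text{on }y_i-n\inter K.
\end{equation}
The second result is a sharp inequality for the $P$-function, which involves no Neumann condition.

\begin{theorem}\label{thm_HK}
Assume \eqref{F}, let $c\in(0,\infty)$, and let $(u,X)$ be a solution to \eqref{D} with $F^*(X)\leq c$ a.e. Then
\begin{equation}\label{eq_HK}
\int_\Om\left(F^*(X)+\frac un\right)dx\leq c\,|\Om|.
\end{equation}
If equality holds, then $(\Om,u)$ is a Wulff configuration.
\end{theorem}

These two statements lead to our main result.

\begin{theorem}\label{thm_main}
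Assume \eqref{F}, and let $c\in(0,\infty]$. If a solution to \eqref{D} satisfies \eqref{P}, then $c<\infty$ and $(\Om,u)$ is a Wulff configuration. Conversely, every Wulff configuration satisfies \eqref{D} and \eqref{P}, with $X=(y_i-x)/n$ on $y_i-n\inter K$.
\end{theorem}

To make this explicit, let $H:\rr^n\to[0,\infty)$ be convex, positively $1$-homogeneous and positive away from the origin, and set $H^\circ(\xi)=\max\{\ip{\xi}{p}:H(p)\leq1\}$.

\begin{corollary}\label{cor_main}
Assume \eqref{A1}, let $F(p)=\int_0^{H(p)}B(s)\,ds$, and let $a\in(0,\infty]$. Problem \eqref{D} has a solution with $H(\nabla u)\to a$ at $\partial\Om$ if and only if $\Phi(a)<\infty$ and $\Om$ is a finite disjoint union of sets $\{x:H^\circ(y_i-x)<nB(a)\}$. On each of them,
\begin{equation}\label{eq_radial}
u(x)=\int_{H^\circ(y_i-x)}^{nB(a)}B^{-1}\left(\frac tn\right)dt.
\end{equation}
In particular, let $\mathcal L$ be as in \eqref{eq_operator} and let $\Om$ be connected. If $|\nabla u|\to\infty$ at $\partial\Om$ for some solution to \eqref{D}, then \eqref{A2} holds and $\Om$ is a ball of radius $n\lambda$.
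\end{corollary}

The last assertion contains the main theorem of \cite{PV}. For $F(p)=(1+|p|_{\ell^1}^2)^{1/2}-1$ and $a=\infty$, the corollary characterizes the cube. To our knowledge it is new also for finite $a$ when $H$ is not smooth and uniformly convex, for instance when $H$ is crystalline.

For the operators \eqref{eq_operator} we go further in two directions. First, the pointwise boundary condition can be dropped: the identity $|\Om|=\lambda\HH(\partial\Om)$, obtained in \cite{PV} as a necessary condition, already implies rigidity. For the mean curvature operator, this identity defines the extremal case studied by Giusti \cite{Giusti}.

\begin{theorem}\label{thm_extremal}
Assume \eqref{A1} with $\lambda<\infty$, let $F(p)=\int_0^{|p|}B$, and let $(u,X)$ be a solution to \eqref{D}. Assume that one of the following holds.
\begin{enumerate}
\item[(i)] $\Om$ has Lipschitz boundary and $|\Om|=\lambda\HH(\partial\Om)$.
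\item[(ii)] $\Om$ has finite perimeter, \eqref{A2} holds, and
\begin{equation}\label{eq_flux}
\int_\Om\ip{X}{\nabla\varphi}\,dx=\int_\Om\varphi\,dx-\lambda\int_{\partial^*\Om}\varphi\,d\HH\qquad\text{for every }\varphi\in C^1_c(\rr^n).
\end{equation}
\end{enumerate}
Then \eqref{A2} holds, $\Om$ is a finite disjoint union of balls of radius $n\lambda$, and $u$ is given by \eqref{eq_radial} with $H=|\cdot|$ and $a=\infty$.
\end{theorem}

Condition \eqref{eq_flux} is the vertical analogue of the formulation in \cite{FZ1}. We need no density bound on the reduced boundary $\partial^*\Om$, although we do require $u$ to be continuous. We do not know whether \eqref{A2} can be removed from (ii). Second, the source term can be any continuous function of $u$.

\begin{theorem}\label{thm_source}
Assume \eqref{A1}, let $\mathcal L$ be as in \eqref{eq_operator}, let $f\in C^0([0,\infty))$, and let $\Om$ be connected. Let $u\in C^1(\Om)\cap C^0(\overline\Om)$ be a positive weak solution to $-\mathcal Lu=f(u)$ in $\Om$, with $u=0$ on $\partial\Om$ and $|\nabla u|\to\infty$ at $\partial\Om$. Then \eqref{A2} holds and $\Om$ is a ball. If $f>0$ on $(0,\infty)$, then $u$ is radially symmetric.
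\end{theorem}

Let us describe the proofs. Theorem \ref{thm_finite} follows from a one-dimensional barrier placed at a supporting hyperplane of $\Om$. The link between the failure of \eqref{A2} and the existence of barriers is known from the work of Beck, Bul\'\i\v cek and Maringov\'a \cite{BBM} on regular domains.

The maximum principle for the $P$-function used in \cite{FGK,FK,PV} requires differentiating the equation, which is not possible under \eqref{F}. We regard instead the graph of $u$ as a hypersurface of constant anisotropic mean curvature, and \eqref{eq_HK} as a Heintze--Karcher inequality. We prove it by touching the graph from below with dilations of \eqref{eq_model}. This is the method of Montiel and Ros \cite{MR}, developed for smooth elliptic anisotropies in \cite{HLMG,JWXZ}. Nonsmooth anisotropies are reached in \cite{DMMN,Santilli} for sets which are \emph{assumed} to be limits of almost critical sets of smooth elliptic energies. We have no such sequence at our disposal. Our main point is that a one-sided approximation is enough, and that one can always be constructed: a penalization produces smooth supersolutions of regularized equations which lie almost above $u$ and converge to it in energy. This gives a localized form of \eqref{eq_HK}, from which the equality case follows by a volume count. A Poho\v zaev identity then shows that equality holds in the situations of Theorems \ref{thm_main} and \ref{thm_extremal}.

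Finally, Theorem \ref{thm_source} combines Theorem \ref{thm_finite} with continuous Steiner symmetrization, following the truncation scheme of \cite{Brock16,CWZ}. In those papers $u$ is Lipschitz. Here the error terms must be estimated independently of the Lipschitz constants of the truncations, and \eqref{A2} makes this possible.

\section{Proofs}

\subsection*{Preliminary results}
We use Fenchel's inequality $\ip{\xi}{p}\leq F(p)+F^*(\xi)$, in which equality holds exactly when $\xi\in\partial F(p)$, and the monotonicity of $\partial F$. By \eqref{F}, the function $F^*$ is finite near the origin, vanishes at the origin and is positive elsewhere. Moreover,
\begin{equation}\label{eq_coercive}
F(p)\geq\alpha_0(|p|-1)_+,\qquad \alpha_0\coloneqq\min_{|q|=1}F(q)>0.
\end{equation}
Since $X$ is locally bounded, \eqref{eq_weak} holds for all $\varphi\in W^{1,1}(\Om)$ with compact support. We always extend $u$ by zero outside $\Om$, and we omit $dx$ from integrals.

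\begin{proposition}\label{prop_comparison}
Let $U$ be a bounded open set and $v,w\in W^{1,1}_{\rm loc}(U)\cap C^0(\overline U)$. Let $Y\in\partial F(\nabla v)$ and $Z\in\partial F(\nabla w)$ be locally bounded, with $-\divv Z=1$ and $-\divv Y=\theta$ for a constant $\theta<1$. If $v\leq w$ on $\partial U$, then $v\leq w$ in $U$.
\end{proposition}

\begin{proof}
For $\eps>0$, the function $\zeta=(v-w-\eps)_+$ has compact support in $U$, and
$0\leq\int_U\ip{Y-Z}{\nabla\zeta}=(\theta-1)\int_U\zeta$. Hence $\zeta=0$.
\end{proof}

Let $(u,X)$ solve \eqref{D}. Comparison with $v=0$ gives $u\geq0$. On a small ball centered at $x_0\in\Om$, take $Y=(x_0-x)/(2n)$ and $v=\eps-2nF^*(Y)$, where $\eps>0$ is so small that $v\leq0$ on the boundary of the ball. We get $u(x_0)\geq\eps$. Thus $\Om=\{u>0\}$, and the sets
\[
S_\delta\coloneqq\{0<u<\delta\}
\]
satisfy $\sup_{S_\delta}d\to0$ as $\delta\to0$. Since $\ip{X}{\nabla u}=F(\nabla u)+F^*(X)\geq0$, testing \eqref{eq_weak} with $(u-\delta)_+$ and using monotone convergence gives
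\begin{equation}\label{eq_energy}
\int_\Om\ip{X}{\nabla u}=\int_\Om u,\qquad \int_{S_\delta}\ip{X}{\nabla u}=\int_\Om\min\{u,\delta\}\leq\delta|\Om|.
\end{equation}
In particular $u\in W^{1,1}_0(\Om)$, by \eqref{eq_coercive}.

\emph{In the rest of this subsection we assume that $F^*(X)\leq c$ a.e., with $c\in(0,\infty)$.} Then $X\in K$ a.e., so \eqref{eq_weak} holds for all $\varphi\in W^{1,1}_0(\Om)$. Define
\[
\phi\coloneqq c-F^*\text{ on }K,\qquad\phi\coloneqq-\infty\text{ on }\rr^n\setminus K,\qquad G(p)\coloneqq\max_{\xi\in K}\big\{\ip{\xi}{p}+\phi(\xi)\big\}.
\]
The function $\phi$ is concave and upper semicontinuous. It satisfies $0\leq\phi\leq\phi(0)=c$ on $K$, and it is continuous and positive on $\inter K$. The function $G$ is convex and Lipschitz, $c\leq G\leq F+c$, and $G^*=-\phi$. For a.e.\ $x\in\Om$,
\begin{equation}\label{eq_fenchel}
\ip{X(x)}{p}+\phi(X(x))\leq G(p)\quad\text{for all }p\in\rr^n,\qquad\text{with equality at }p=\nabla u(x).
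\end{equation}
By \eqref{eq_energy} and \eqref{eq_fenchel}, the deficit in \eqref{eq_HK} is measured by
\begin{equation}\label{eq_deficit}
\mathcal D\coloneqq n\int_\Om\left(c-F^*(X)-\frac un\right)=n\int_\Om G(\nabla u)-(n+1)\int_\Om u.
\end{equation}
We first prove an identity of Poho\v zaev type, without differentiating $X$ or $F$.

\begin{proposition}\label{prop_pohozaev}
We have
$\displaystyle\mathcal D=-\lim_{\delta\to0^+}\frac1\delta\int_{S_\delta}\phi(X)\ip{x}{\nabla u}$.
\end{proposition}

\begin{proof}
Let $\eta\in C^2([0,\infty))$ be nondecreasing and vanish near $0$. For $\theta$ close to $1$, the function $\eta(u(\theta x))$ has compact support in $\Om$. We use it in \eqref{eq_weak}, divide by $\theta$, and apply \eqref{eq_fenchel} with $p=\nabla u(\theta x)$:
\[
\theta^{-n-1}\int_\Om\eta(u)\leq\theta^{-n}\int_\Om\eta'(u)G(\nabla u)-\int_\Om\eta'(u(\theta x))\,\phi(X(x)).
\]
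Equality holds at $\theta=1$. Both sides are differentiable in $\theta$, because $\eta'(u)\in W^{1,1}(\rr^n)$ has compact support and $\phi(X)$ is bounded. Their derivatives at $\theta=1$ must agree, that is,
\[
n\int_\Om\eta'(u)G(\nabla u)-(n+1)\int_\Om\eta(u)=-\int_\Om\eta''(u)\phi(X)\ip{x}{\nabla u}.
\]
Let $\eta''\geq0$ increase to $\delta^{-1}\chi_{(0,\delta)}$, and then let $\delta\to0$. The claim follows by dominated convergence.
\end{proof}

Next we construct the one-sided approximation.

\begin{proposition}\label{prop_approx}
There are numbers $\eps_k\to0^+$, uniformly convex functions $G_k\in C^\infty(\rr^n)$ and functions $v_k\in C^\infty(\Om)$ such that, with $X_k\coloneqq DG_k(\nabla v_k)$:
\begin{enumerate}
\item[(a)] $G_k\geq G$, and $G_k\to G$ pointwise;
\item[(b)] $-\divv X_k\geq1-\eps_k$ in $\Om$;
\item[(c)] $v_k\geq u-2\eps_k$ in $\Om$, and $v_k\to u$ in $L^1(\Om)$ and a.e.;
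\item[(d)] $\limsup_k\int_CG_k(\nabla v_k)\leq\int_CG(\nabla u)$ for every relatively closed $C\subseteq\Om$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq_weak} and \eqref{eq_fenchel}, $u$ minimizes $J(w)=\int_\Om(G(\nabla w)-w)$ in $W^{1,1}_0(\Om)$. Fix $\eps\in(0,1/2)$. Mollifying $(u-\delta)_+$ for small $\delta$, we find $g\in C_c^\infty(\Om)$ with $|g-u|\leq\eps$ and $J(g)\leq J(u)+\eps^2$. Let $\varrho_\alpha$ be a standard radial mollifier supported in $\{|p|\leq\alpha\}$, and set
\[
G_\eps(p)=(G*\varrho_\alpha)(p)+\alpha|p|^2,
\]
where $\alpha\in(0,\eps)$ is so small that $\int_\Om G_\eps(\nabla g)\leq\int_\Om G(\nabla g)+\eps^2$. Then $G_\eps\geq G$ by Jensen's inequality and $D^2G_\eps\geq2\alpha I$. Since $G$ is Lipschitz, $D^2G_\eps$ is also bounded.

Put $M=\sup|\divv DG_\eps(\nabla g)|$. Choose a smooth nondecreasing $\beta:\rr\to\rr$ with
\[
\beta=-M\text{ on }(-\infty,-\eps],\qquad\beta(0)=0,\qquad\beta=\eps\text{ on }[\eps,\infty).
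\]
Its primitive $\widehat\beta(t)=\int_0^t\beta$ is convex, and $\widehat\beta(t)\geq\eps(t-\eps)_+$. Let $v$ minimize
$\int_\Om\big(G_\eps(\nabla w)-w+\widehat\beta(w-g)\big)$ among $w\in W^{1,2}_0(\Om)$. Then
\[
-\divv DG_\eps(\nabla v)=1-\beta(v-g)\geq1-\eps.
\]
This equation is uniformly elliptic with bounded right hand side, so $v\in C^\infty(\Om)$ by the interior De Giorgi--Nash and Schauder estimates \cite{GT}. Testing it with $\zeta=(g-\eps-v)_+\in W^{1,2}_0(\Om)$ gives
\[
0\leq\int_\Om\ip{DG_\eps(\nabla g)-DG_\eps(\nabla v)}{\nabla\zeta}\leq M\int_\Om\zeta-(1+M)\int_\Om\zeta.
\]
Hence $v\geq g-\eps\geq u-2\eps$. Comparing $v$ with $g$, we obtain
\[
J(u)+\int_\Om\widehat\beta(v-g)\leq\int_\Om\big(G_\eps(\nabla v)-v+\widehat\beta(v-g)\big)\leq J(u)+2\eps^2.
\]
Therefore $\int_\Om(v-g-\eps)_+\leq2\eps$, and
\begin{equation}\label{eq_total}
\|v-u\|_{L^1}\leq2\eps(1+|\Om|),\qquad\int_\Om G_\eps(\nabla v)\leq\int_\Om G(\nabla u)+\|v-u\|_{L^1}+2\eps^2.
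\end{equation}
This proves (a), (b) and (c) along a suitable sequence $\eps_k\to0$.

For (d), take $\zeta\in C_c^\infty(\Om\setminus C)$ with $0\leq\zeta\leq1$. By (a), \eqref{eq_fenchel} and \eqref{eq_weak},
\[
\int_\Om\zeta\big(G_k(\nabla v_k)-G(\nabla u)\big)\geq\int_\Om\zeta\ip{X}{\nabla(v_k-u)}=\int_\Om(v_k-u)\big(\zeta-\ip{X}{\nabla\zeta}\big)\longrightarrow0.
\]
Together with \eqref{eq_total}, this gives $\limsup_k\int_CG_k(\nabla v_k)\leq\int_\Om(1-\zeta)G(\nabla u)$. Now let $\zeta$ increase to $\chi_{\Om\setminus C}$.
\end{proof}

We now touch the graph of $u$ from below. For $y\in\rr^n$ and $r\geq0$, set
\[
u_r(y)\coloneqq\min_{\xi\in K}\big\{u(y-r\xi)-r\phi(\xi)\big\}.
\]
The minimum is attained by semicontinuity, and $u_0=u$. The map $(y,r)\mapsto u_r(y)$ is continuous, since $u$ is uniformly continuous and $\phi$ is bounded on $K$. The concavity inequality $(r+\rho)\phi\big(\frac{r\xi'+\rho\xi}{r+\rho}\big)\geq r\phi(\xi')+\rho\phi(\xi)$ gives
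\begin{equation}\label{eq_semigroup}
u_r(y-\rho\xi)\geq u_{r+\rho}(y)+\rho\,\phi(\xi)\qquad\text{for }\xi\in K,\ r\geq0,\ \rho>0.
\end{equation}
In particular $u_{r+\rho}\leq u_r-c\rho$. Hence, for each point $z=(y,s)$ of the subgraph
\[
E\coloneqq\{(y,s)\in\rr^{n+1}:0<s<u(y)\},
\]
there is exactly one $\tau=\tau(z)>0$ with $u_\tau(y)=s$. For this value,
\begin{equation}\label{eq_touch}
u(x)\geq s+\tau\,\phi\left(\frac{y-x}{\tau}\right)\qquad\text{for every }x\in\rr^n.
\end{equation}
The points where equality holds will be called the \emph{contact points} of $z$. There is at least one, and they all lie in $\{u\geq s\}\subseteq\Om$. Notice that $\{\tau>r\}=\{(y,s):0<s<u_r(y)\}$, and that $\{\tau=r\}$ is a null set, being contained in the graph of $u_r$. Let $\Gamma_r$ be the closure in $\Om$ of the set of contact points of all $z\in E$ with $\tau(z)>r$.

\begin{proposition}\label{prop_local}
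For $0\leq r_1<r_2\leq\infty$,
\begin{equation}\label{eq_local}
\big|\{z\in E:r_1<\tau(z)<r_2\}\big|\leq\int_{r_1}^{r_2}\left(1-\frac tn\right)_+^ndt\ \int_{\Gamma_{r_1}}G(\nabla u).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\Gamma_{r_1}\neq\emptyset$. Fix $\sigma>0$ and let $C=\{x\in\Om:\dist(x,\Gamma_{r_1})\leq\sigma\}$. With the notation of Proposition \ref{prop_approx}, define
\begin{gather*}
N_k(x,t)=\big(x+tX_k(x),\ v_k(x)+tG_k^*(X_k(x))\big),\\
A_k=\big\{(x,t)\in C\times(r_1,r_2):D^2G_k(\nabla v_k(x))^{-1}+tD^2v_k(x)\geq0\big\}.
\end{gather*}

\emph{Step 1: the measure of $N_k(A_k)$.}
Since $DG_k^*(X_k)=\nabla v_k$ and $\ip{X_k}{\nabla v_k}-G_k^*(X_k)=G_k(\nabla v_k)$, we have
\[
DN_k=\begin{pmatrix}I+tDX_k&X_k\\ \nabla v_k^T(I+tDX_k)&G_k^*(X_k)\end{pmatrix},\qquad|\det DN_k|=G_k(\nabla v_k)\,|\det(I+tDX_k)|.
\]
On $A_k$, the matrix $I+tDX_k=I+tD^2G_k(\nabla v_k)D^2v_k$ is the product of a positive definite and a positive semidefinite symmetric matrix. Its eigenvalues are thus real and nonnegative, and by (b) their sum is at most $n-(1-\eps_k)t$. The arithmetic-geometric mean inequality and the area formula give
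\begin{equation}\label{eq_area}
|N_k(A_k)|\leq\int_{r_1}^{r_2}\left(1-\frac{(1-\eps_k)t}{n}\right)_+^ndt\ \int_CG_k(\nabla v_k).
\end{equation}

\emph{Step 2: every $z=(y,s)\in E$ with $r_1<\tau(z)<r_2$ belongs to $N_k(A_k)$ for all large $k$.}
Write $\tau=\tau(z)$. The set $Q=\{u\geq s/2\}$ is a compact subset of $\Om$, and its interior contains all contact points of $z$. For $x\in Q$ and $t>0$, put
\[
h_k(x,t)=v_k(x)-s+tG_k^*\left(\frac{y-x}{t}\right),\qquad h(x,t)=u(x)-s+tG^*\left(\frac{y-x}{t}\right).
\]
If $\xi_k\to\xi$, then $\liminf_kG_k^*(\xi_k)\geq\ip{\xi}{p}-G(p)$ for every $p$ by (a), so $\liminf_kG_k^*(\xi_k)\geq G^*(\xi)$. In view of (c), along any subsequence,
\begin{equation}\label{eq_liminf}
(x_k,t_k)\to(x,t)\text{ in }Q\times(0,\infty)\quad\Longrightarrow\quad\liminf_kh_k(x_k,t_k)\geq h(x,t).
\end{equation}

Consider the continuous functions $m_k(t)=\min_Qh_k(\cdot,t)$. If $0<t<\tau$, then $h(\cdot,t)\geq u_t(y)-s>0$, and \eqref{eq_liminf} gives $m_k(t)>0$ for large $k$. If $t>\tau$, take a contact point $x_0$ of $z$. By concavity of $\phi$ we have $h(x_0,t)\leq-c(t-\tau)<0$. Moreover $h(\cdot,t)$ is continuous at $x_0$, because $(y-x_0)/t\in\inter K$. So there is $x\in Q$ with $h(x,t)<0$ and $v_k(x)\to u(x)$. Since $G_k^*\leq G^*$, it follows that $m_k(t)<0$ for large $k$.

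Consequently, for large $k$ there are $t_k\to\tau$ and $x_k\in Q$ with $h_k(x_k,t_k)=m_k(t_k)=0$. By \eqref{eq_liminf} and \eqref{eq_touch}, every limit point of $(x_k)$ is a contact point of $z$. Hence $x_k\in C\cap\inter Q$ and $t_k\in(r_1,r_2)$ for large $k$. At the interior minimum point $x_k$ of $h_k(\cdot,t_k)$, the first order condition reads $y=x_k+t_kX_k(x_k)$, and the second order condition gives $(x_k,t_k)\in A_k$. Finally, $h_k(x_k,t_k)=0$ gives $z=N_k(x_k,t_k)$.

By Step 2 and Fatou's lemma, the left hand side of \eqref{eq_local} is at most $\liminf_k|N_k(A_k)|$. We conclude by \eqref{eq_area} and (d), letting $\sigma\to0$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm_finite}}
In both cases $u>0$ in $\Om$. Fix $\Lambda>\|\divv X\|_{L^\infty}$, set $\mu=\max u$, and suppose that $F^*(X)\to\infty$ at $\partial\Om$. Then there are $p_0$ and $\xi_0\in\partial F(p_0)$ with $F^*(\xi_0)\geq\Lambda\mu$, and necessarily $p_0\neq0$. Choose coordinates so that $p_0=a_0e_1$ with $a_0>0$, and $\inf_\Om x_1=0$. Since $d(x)\leq x_1$ in $\Om$, there is $t_0>0$ such that
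\begin{equation}\label{eq_large}
F^*(X)>F^*(\xi_0)+\Lambda\mu\qquad\text{a.e.\ in }\Om\cap\{x_1<t_0\}.
\end{equation}
Fix $\eps>0$ such that the open set $U=\{u>\eps\}\cap\{x_1<t_0\}$ is not empty.

Let $b(t)=F(te_1)$ and $\sigma_0=\ip{\xi_0}{e_1}\in\partial b(a_0)$. Then $b^*(\sigma_0)=a_0\sigma_0-F(p_0)=F^*(\xi_0)$, so $\sigma_0>0$. Also $b^*(0)=0$, and $b^*$ is nondecreasing and $a_0$-Lipschitz on $[0,\sigma_0]$. Set $t_1=t_0+\sigma_0/\Lambda$ and
\[
\sigma(t)=\big(\sigma_0-\Lambda(t-t_0)_+\big)_+,\qquad\psi(t)=\eps+\frac{b^*(\sigma_0)-b^*(\sigma(t))}{\Lambda}.
\]
The function $\psi$ is Lipschitz and nondecreasing, $\psi=\eps$ on $(-\infty,t_0]$, and $\psi(t_1)\geq\eps+\mu$. Thus $\zeta=(u-\psi(x_1))_+$ has compact support in $\Om\cap\{x_1<t_1\}$.

For a.e.\ $t\in(t_0,t_1)$ we have $\psi'(t)=(b^*)'(\sigma(t))$, whence $\sigma(t)\in\partial b(\psi'(t))$. By the chain rule for subdifferentials, $\partial F(\psi'(t)e_1)$ contains a vector with first component $\sigma(t)$. Let $Y(t)$ be the one of least norm, and set $Y(t)=\xi_0$ for $t\leq t_0$. The field $Y=Y(x_1)$ is bounded and measurable, and $-\divv Y=\Lambda\chi_{\{x_1>t_0\}}$ in $\{x_1<t_1\}$. Therefore
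\[
\int_\Om\ip{X-Y}{\nabla\zeta}\leq\Lambda\int_U\zeta\leq\Lambda\mu|U|.
\]
The integrand on the left is nonnegative in $\{x_1>t_0\}$, by monotonicity of $\partial F$. It vanishes a.e.\ in $\{x_1<t_0\}\setminus U$. In $U$ it equals $\ip{X-\xi_0}{\nabla u}$, which is at least $F^*(X)-F^*(\xi_0)$ by Fenchel's inequality. This contradicts \eqref{eq_large}.\qed

\subsection*{Proof of Theorem \ref{thm_HK}}
Let $r\in(0,n)$. Applying Proposition \ref{prop_local} to the intervals $(0,r)$ and $(r,\infty)$, we get
\[
\int_\Om u=|E|\leq\frac{n}{n+1}\int_\Om G(\nabla u)-\int_r^n\left(1-\frac tn\right)^ndt\ \int_{\Om\setminus\Gamma_r}G(\nabla u).
\]
By \eqref{eq_deficit}, this proves $\mathcal D\geq0$, which is \eqref{eq_HK}.

Assume that $\mathcal D=0$. Since $G\geq c$ and $\Om\setminus\Gamma_r$ is open, we have $\Gamma_r=\Om$ for every $r\in(0,n)$. Moreover, \eqref{eq_local} on the interval $(n-\rho,\infty)$ gives
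\begin{equation}\label{eq_tail}
\int_{\rr^n}(u_{n-\rho})_+\leq\left(\frac\rho n\right)^{n+1}\int_\Om u\qquad\text{for }0\leq\rho<n.
\end{equation}
Taking $\rho=0$ shows that $u_n\leq0$ everywhere, that is, $\tau\leq n$ on $E$. Set
\[
\mathcal Y=\{y\in\rr^n:u_n(y)=0\},\qquad w(x)=n\,\phi(-x/n)_+.
\]
We claim that
\begin{equation}\label{eq_envelope}
u(x)=\max_{y\in\mathcal Y}w(x-y)\qquad\text{for every }x\in\rr^n.
\end{equation}
By definition of $u_n$, and since $u\geq0$, we have $w(\cdot-y)\leq u$ for all $y\in\mathcal Y$. Conversely, let $x\in\Om$. As $x\in\Gamma_r$ for all $r<n$, there are $z_j=(y_j,s_j)\in E$ with $\tau_j=\tau(z_j)\to n$ and with contact points $x_j\to x$. Along a subsequence $y_j\to y$, and then $0<s_j=u_{\tau_j}(y_j)\to u_n(y)\leq0$. So $y\in\mathcal Y$ and $s_j\to0$. By upper semicontinuity,
\[
u(x)=\lim_j\left(s_j+\tau_j\,\phi\left(\frac{y_j-x_j}{\tau_j}\right)\right)\leq w(x-y),
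\]
and \eqref{eq_envelope} follows.

Now let $y_1,\dots,y_m$ be distinct points of $\mathcal Y$. For small $\rho>0$ the sets $y_i-\rho K$ are disjoint, and \eqref{eq_semigroup} gives $u_{n-\rho}(y_i-\rho\xi)\geq\rho\,\phi(\xi)$ for $\xi\in K$. The left hand side of \eqref{eq_tail} is then at least $m\rho^{n+1}\int_K\phi=m(\rho/n)^{n+1}\int w$. Hence
\[
m\int_{\rr^n}w\leq\int_{\rr^n}u.
\]
So $\mathcal Y$ is finite, say $\mathcal Y=\{y_1,\dots,y_m\}$, and by \eqref{eq_envelope} the last inequality reads
\[
\int_{\rr^n}\sum_iw(\cdot-y_i)\leq\int_{\rr^n}\max_iw(\cdot-y_i).
\]
Since $w>0$ on $-n\inter K$, the open sets $y_i-n\inter K$ are pairwise disjoint.

It remains to show that $\phi=0$ on $\partial K$. Let $\xi\in\partial K$, let $e$ be an outer normal to $K$ at $\xi$, and choose $i$ minimizing $\ip{y_i}{e}$. The point $x=y_i-n\xi$ minimizes $\ip{\cdot}{e}$ on $\bigcup_j(y_j-nK)$, and this union contains the open set $\Om$. Hence $x\notin\Om$, and $0=u(x)\geq n\phi(\xi)\geq0$. Since $\Om=\{u>0\}$, \eqref{eq_envelope} now says that $(\Om,u)$ is a Wulff configuration.\qed

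\subsection*{Proof of Theorem \ref{thm_main}}
Assume \eqref{P}. By Theorem \ref{thm_finite}, $c<\infty$. For small $\delta$ we have $F^*(X)\geq c/2$ a.e.\ in $S_\delta$. By \eqref{eq_coercive}, it follows that $\ip{X}{\nabla u}\geq\kappa|\nabla u|$ there, with $\kappa=\min\{\alpha_0,c/2\}$. Then \eqref{eq_energy} and \eqref{P} give
\[
\frac1\delta\int_{S_\delta}\phi(X)|\nabla u|\leq\frac{|\Om|}{\kappa}\,\|c-F^*(X)\|_{L^\infty(S_\delta)}\longrightarrow0.
\]
By Proposition \ref{prop_pohozaev}, $\mathcal D=0$, and Theorem \ref{thm_HK} applies.

Conversely, suppose that $F^*=c$ on $\partial K$. Being lower semicontinuous and at most $c$ on $K$, the function $F^*$ is then continuous on $K$. It is also locally Lipschitz in $\inter K$. If $u$ is given by \eqref{eq_model} and $X=(y_i-x)/n$, then $\nabla u=DF^*(X)$ a.e., whence $X\in\partial F(\nabla u)$. The other conditions in \eqref{D} and \eqref{P} are immediate.\qed

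\subsection*{Proof of Corollary \ref{cor_main}}
The integrand satisfies \eqref{F}. Moreover $F^*(\xi)=\int_0^{H^\circ(\xi)}B^{-1}$ if $H^\circ(\xi)\leq\lambda$, and $F^*(\xi)=\infty$ otherwise. If $\xi\in\partial F(p)$, then $\ip{\xi}{p}=H(p)B(H(p))$, so $F^*(\xi)=\Phi(H(p))$. The function $\Phi(t)=\int_0^{B(t)}B^{-1}$ is continuous and strictly increasing. Set $c=\Phi(a)$. When $c<\infty$, we have $B(a)<\infty$, $K=\{H^\circ\leq B(a)\}$ and $F^*=c$ on $\partial K$, and \eqref{eq_model} becomes \eqref{eq_radial}. By Theorem \ref{thm_main}, we only need to check that $H(\nabla u)\to a$ at $\partial\Om$ implies $H(\nabla u)\leq a$ a.e.

This is trivial if $a=\infty$. Otherwise, fix $a'>a$ and $\rho>0$ such that $H(\nabla u)\leq a'$ a.e.\ in $\Om\cap\{d<2\rho\}$. Let $U=\Om\cap\{d>\rho\}$ and $|e|<\rho$. Then
\begin{equation}\label{eq_translation}
u(x+e)\leq u(x)+a'H^\circ(e)
\end{equation}
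for $x\in\partial U$. For $\theta<1$ close to $1$, the function $v(x)=\theta^{-1}u(\theta x+e)$ and the field $Y(x)=X(\theta x+e)$ satisfy $Y\in\partial F(\nabla v)$ and $-\divv Y=\theta$ in $U$. By Proposition \ref{prop_comparison}, $v-u\leq\max_{\partial U}(v-u)$ in $U$. Letting $\theta\to1$, we obtain \eqref{eq_translation} for all $x\in U$. Since $e$ is arbitrary, $H(\nabla u)\leq a'$ a.e.\ in $U$, and hence in $\Om$. Now let $a'\to a$.\qed

\subsection*{Proof of Theorem \ref{thm_extremal}}
We extend $X$ by zero, so that $|X|=B(|\nabla u|)<\lambda$ a.e.\ in $\rr^n$. In case (i), $X$ has an outer normal trace on $\partial\Om$ which is bounded by $\lambda$ and for which the Gauss--Green formula holds \cite{Anzellotti}. Its integral equals $-|\Om|=-\lambda\HH(\partial\Om)$, so the trace equals $-\lambda$. Thus \eqref{eq_flux} holds in both cases. It extends to Lipschitz test functions, and it gives $|\Om|=\lambda\Per(\Om)$.

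\emph{Step 1: a family of cutoff functions.}
Let $m_r=\chi_\Om*\varrho_r$ and $\zeta_r=(2m_r-1)_+$. Then
\begin{equation}\label{eq_cutoff}
|\nabla\zeta_r|\leq\frac Cr\chi_{\{d\leq r\}},\qquad\int_\Om(1-\zeta_r)\leq2\|m_r-\chi_\Om\|_{L^1}\leq2r\Per(\Om).
\end{equation}
As $r\to0$, both $\zeta_r$ and $\min\{2m_r,1\}$ converge to $\chi_\Om$ in $L^1$. Their total variations add up to $2\int|\nabla m_r|\leq2\Per(\Om)$. By lower semicontinuity, $\int|\nabla\zeta_r|\to\Per(\Om)$. By De Giorgi's blow-up theorem, $m_r\to1/2$ on $\partial^*\Om$, so $\int_{\partial^*\Om}\zeta_r\,d\HH\to0$. Hence \eqref{eq_flux} gives $\int\ip{X}{\nabla\zeta_r}\to\lambda\Per(\Om)$. It follows that $\int_{\rr^n}(\lambda-|X|)|\nabla\zeta_r|\to0$, and therefore
\begin{equation}\label{eq_steep}
\lim_{r\to0}\int_{\{x\in\rr^n\,:\,|\nabla u(x)|\leq M\}}|\nabla\zeta_r|=0\qquad\text{for every }M>0.
\end{equation}

\emph{Step 2: in case {\rm(i)}, condition \eqref{A2} holds.}
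Since $\partial\Om$ is Lipschitz, there is a field $V\in C_c^\infty(\rr^n,\rr^n)$ which points uniformly into $\Om$ along $\partial\Om$ (see e.g.\ \cite{HMT}). Thus, for some $\kappa>0$ and all small $t>0$, the diffeomorphism $T_t=\mathrm{id}+tV$ maps $\Om$ into $\Om\cap\{d>\kappa t\}$. Testing \eqref{eq_weak} with $\tilde u=u\circ T_t^{-1}$ and using Fenchel's inequality, we find
\[
\int_\Om\tilde u\leq\int_\Om F(\nabla\tilde u)+\int_{\Om\cap\{d>\kappa t\}}F^*(X).
\]
Since $F$ is Lipschitz and $u\in W^{1,1}$, a change of variables gives $\int\tilde u=\int u+O(t)$ and $\int F(\nabla\tilde u)=\int F(\nabla u)+O(t)$. By \eqref{eq_energy}, $\int u=\int F(\nabla u)+\int F^*(X)$. Hence
\[
\int_{\Om\cap\{d\leq\kappa t\}}\Phi(|\nabla u|)=O(t).
\]
By \eqref{eq_cutoff}, $\int\Phi(|\nabla u|)|\nabla\zeta_r|\leq C'$ for all small $r$. Then \eqref{eq_steep} gives $\Phi(M)\Per(\Om)\leq C'$ for every $M$, which is \eqref{A2}.

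\emph{Step 3: equality holds in \eqref{eq_HK} with $c=\Phi(\infty)$.}
Fix $\eps>0$, and write $\zeta=\zeta_{\eps\delta}$ and $\omega=(1-u/\delta)_+$ on $\rr^n$. By \eqref{eq_energy},
\begin{equation}\label{eq_bigslope}
\frac1\delta\int_{S_\delta\cap\{|\nabla u|>M\}}|\nabla u|\leq\frac{|\Om|}{B(M)}.
\end{equation}
With \eqref{eq_cutoff}, this bounds the integral of $|\nabla\zeta|$ over $S_\delta\cap\{|\nabla u|>M\}$ by $C|\Om|/(\eps MB(M))$. Since $M$ is arbitrary, \eqref{eq_steep} shows that $\int_{\rr^n}\omega|\nabla\zeta|\to0$ as $\delta\to0$. Also $\int_{\rr^n}\omega\zeta\to0$, because $\zeta\to\chi_\Om$ in $L^1$ and $\omega\to0$ in $\Om$.

We test \eqref{eq_flux} with $\zeta$, test \eqref{eq_weak} with $(1-\omega)\zeta\in W^{1,1}_0(\Om)$, and subtract. This gives
\[
\frac1\delta\int_{S_\delta}\zeta\ip{X}{\nabla u}=\int_\Om\omega\big(\ip{X}{\nabla\zeta}-\zeta\big)+\lambda\int_{\partial^*\Om}\zeta\,d\HH\longrightarrow0.
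\]
An integration by parts gives
\[
\frac1\delta\int_{S_\delta}\zeta\ip{x}{\nabla u}=\int_{\rr^n}\omega\divv(\zeta x)\longrightarrow0.
\]
By convexity $F^*(X)\leq c|X|/\lambda$, so $F^*(X)|\nabla u|\leq(c/\lambda)\ip{X}{\nabla u}$. Since $\phi(X)=c-F^*(X)$, the last two limits imply that $\delta^{-1}\int_{S_\delta}\zeta\phi(X)\ip{x}{\nabla u}\to0$. On the other hand, \eqref{eq_cutoff} and \eqref{eq_bigslope} yield
\[
\frac1\delta\int_{S_\delta}(1-\zeta)\phi(X)|\nabla u|\leq2cM\eps\Per(\Om)+\big(c-\Phi(M)\big)\frac{|\Om|}{B(M)}.
\]
By Proposition \ref{prop_pohozaev}, $|\mathcal D|$ is at most $\sup_\Om|x|$ times the right hand side. Letting $\eps\to0$ and then $M\to\infty$, we get $\mathcal D=0$. The conclusion follows from Theorem \ref{thm_HK}.\qed

\subsection*{Proof of Theorem \ref{thm_source}}
Let $F(p)=\int_0^{|p|}B$ and $X=DF(\nabla u)$. By Theorem \ref{thm_finite}, $c=\Phi(\infty)$ is finite. The function $\phi(X)=c-\Phi(|\nabla u|)$ is then continuous and positive in $\Om$, and tends to $0$ at $\partial\Om$.

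Set $I(w)=\int_{\rr^n}F(\nabla w)$. Given a direction, denote by $U^t$ and $w^t$, $t\geq0$, the continuous Steiner symmetrizations of a set $U$ and of a function $w$. We use the following results of Brock \cite{Brock00}, also collected in \cite[Section 2]{CWZ}. Here $w\geq0$ is $L$-Lipschitz and supported in $\{|x|<R\}$.
\begin{enumerate}
\item[(S1)] $|U^t|=|U|$, and $\{w^t>s\}=\{w>s\}^t$ for $s>0$. Moreover $\eta(w)^t=\eta(w^t)$ for every continuous nondecreasing $\eta$ with $\eta(0)=0$.
\item[(S2)] $w^t$ is $L$-Lipschitz, $|w^t-w|\leq LRt$, and $I(w^t)\leq I(w)$.
\item[(S3)] (\cite[Theorems 6.1 and 6.2]{Brock00}.) Suppose that $w$ is $C^1$ in $\{w>0\}$ and that $I(w)-I(w^t)=o(t)$ for every direction. Then $\{w>0,\ \nabla w\neq0\}$ is a disjoint union of annuli $\{r_j<|x-z_j|<R_j\}$, with $r_j\geq0$. In each of them $w$ is a strictly decreasing function of $|x-z_j|$, and its values in $\{|x-z_j|\leq r_j\}$ are at least its values in the annulus.
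\end{enumerate}

Let $\delta>0$ be so small that $|\nabla u|\geq1$ in $\{0<u\leq\delta\}$. Set $U=\{u>\delta\}$ and $w=w_\delta=(u-\delta)_+$. Then $w$ is Lipschitz, and $\Sigma_\delta=\{u=\delta\}=\partial U$ is a compact $C^1$ hypersurface. By the divergence theorem,
\begin{equation}\label{eq_levelarea}
B(1)\HH(\Sigma_\delta)\leq\int_{\Sigma_\delta}B(|\nabla u|)\,d\HH=\int_Uf(u)\leq|\Om|\max_{\overline\Om}|f(u)|.
\end{equation}
Fix $R>1+\sup_\Om|x|$. Apply (S1) and (S2) to the $1$-Lipschitz function $(1+d_U)_+$, where $d_U$ is the signed distance from $\Sigma_\delta$, positive in $U$. We obtain
\begin{equation}\label{eq_displacement}
U\triangle U^t\subseteq\{\dist(\cdot,\Sigma_\delta)\leq Rt\},\qquad\text{and so}\qquad|U\triangle U^t|\leq2Rt\,\HH(\Sigma_\delta)+o(t).
\end{equation}
By (S1) applied to $w_{\delta/2}$, we have $\{w^t>0\}=U^t$, and this set is compactly contained in $\Om$ for small $t$. Fenchel's inequality on $U^t$ and the equation give
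\[
I(w^t)+c|U^t|\geq\int_\Om f(u)w^t+\int_{U^t}\phi(X),
\]
with equality at $t=0$. Since $|U^t|=|U|$,
\begin{equation}\label{eq_drop}
I(w)-I(w^t)\leq\int_\Om f(u)(w-w^t)+\int_{U\setminus U^t}\phi(X).
\end{equation}

Let $\widehat f(s)=\int_0^sf(\delta+\sigma)\,d\sigma$. By equimeasurability, (S2) and the continuity of $f$,
\[
0=\int_\Om\big(\widehat f(w^t)-\widehat f(w)\big)=\int_\Om f(\delta+w)(w^t-w)+o(t).
\]
The difference $f(\delta+w)-f(u)$ vanishes in $U$, and by \eqref{eq_displacement} it tends to zero uniformly on $U^t\setminus U$. So the first integral in \eqref{eq_drop} is $o(t)$. By \eqref{eq_levelarea} and \eqref{eq_displacement},
\begin{equation}\label{eq_rate}
\limsup_{t\to0^+}\frac{I(w_\delta)-I(w_\delta^t)}{t}\leq C\max_{\Sigma_\delta}\phi(X),
\end{equation}
where $C$ does not depend on $\delta$.

For $\gamma>\delta$ we have $w_\delta=w_\gamma+\min\{w_\delta,\gamma-\delta\}$. The functional $I$ is additive along this splitting, and by (S1) the splitting commutes with the symmetrization. As in \cite[Lemma 3.1]{CWZ}, (S2) then gives
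\[
0\leq I(w_\gamma)-I(w_\gamma^t)\leq I(w_\delta)-I(w_\delta^t).
\]
Letting $\delta\to0$ in \eqref{eq_rate}, we see that (S3) applies to $w_\gamma$ for every small $\gamma>0$.

Fix $x_0\in\Om$. For small $\gamma$, let $\Om_\gamma$ be the component of $\{u>2\gamma\}$ containing $x_0$. A point of $\partial\Om_\gamma$ is not critical, so it lies in one of the annuli of $w_\gamma$, say the $j$-th. By (S3), $u=2\gamma$ on the sphere with center $z_j$ through this point, $u>2\gamma$ inside it, and $u<2\gamma$ just outside it. Hence $\Om_\gamma$ is the ball bounded by this sphere. Since $\Om$ is connected, these balls increase to $\Om$ as $\gamma\to0$. Therefore $\Om$ is a ball.

Finally, let $f>0$ on $(0,\infty)$, and suppose that $r_j>0$. The points of $\{|x-z_j|=r_j\}$ belong to no annulus, since the annuli are open and disjoint. So they are critical points of $u$, and the divergence theorem gives $\int_{\{|x-z_j|<r_j\}}f(u)=0$, which is impossible. Thus $r_j=0$, and $u$ is radially decreasing in each $\Om_\gamma$. These balls are then concentric, and $u$ is radially symmetric in $\Om$.\qed

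\end{document}
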